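\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\lD}{\lambda^{\mathcal D}}
\newcommand{\lN}{\lambda^{\mathcal N}}
\newcommand{\dx}{\,\mathrm{d}x}

\title[A short proof of non-convergence]{A short proof of the non-convergence of the principal eigenvalue for large advection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\lambda(s)$ be the principal Neumann eigenvalue of $-\Delta-2s\nabla m\cdot\nabla+c$. Bai, Wang, Xu, Zhang and Zhou used an infinite iteration to construct a $C^1$ potential $m$ on the unit ball for which $\lambda(s)$ has no limit as $s\to+\infty$. We give a short proof of their theorem. The potential and the two sequences of advection rates are given by closed formulas, and both limits come from one pointwise inequality for a cut-off function. The potential is $C^\infty$, and the argument gives non-convergence on every smooth bounded domain and for every non-constant continuous $c$.
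\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\mathbb R^d$, $d\ge1$, be a smooth bounded domain with outer normal $\mathbf n$, and let $c\in C(\bar\Omega)$. Our subject is the behavior, as $s\to+\infty$, of the principal eigenvalue $\lambda(s)$ of
\begin{equation}\label{eq:main}
\begin{cases}
-\Delta\varphi-2s\nabla m\cdot\nabla\varphi+c(x)\varphi=\lambda(s)\varphi,& x\in\Omega,\\
\nabla\varphi\cdot\mathbf n=0,& x\in\partial\Omega.
\end{cases}
\end{equation}

Convergence is known for several classes of drifts. Berestycki, Hamel and Nadirashvili \cite{BHN} treated divergence-free fields. For \eqref{eq:main}, Chen and Lou \cite{CL} proved that if the critical points of $m$ are nondegenerate, then $\lambda(s)$ tends to the least value of $c$ at the local maxima of $m$. Peng and Zhou \cite{PZ} obtained convergence in one dimension when $m'$ has finitely many sign changes. They found that an interval on which $m$ is constant contributes its own principal eigenvalue, with a Dirichlet condition at an end beyond which $m$ rises and a Neumann condition at an end beyond which $m$ falls. Planar drifts that need not be gradients were studied by Liu, Lou and Zhou \cite{LLZ}.

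Bai, Wang, Xu, Zhang and Zhou \cite[Theorem 1.1]{BWXZZ} showed that the limit can fail to exist; see also the earlier version \cite{BXZZ}. Their theorem provides a $C^1$ potential on $B_1(0)$, vanishing on a subdomain, for which $\lambda(s)$ has two different subsequential limits. The subdomain is an annulus, and the limits are its Dirichlet and Neumann eigenvalues. Their proof first establishes convergence for two classes of oscillating potentials, by means of limit measures, a summation over the oscillations, and test functions built from infinite products. It then switches between the two classes infinitely often and passes to a limit, using the continuous dependence of the eigenvalue on $m$. Zhang \cite{Z} recently applied the same iterative scheme to the small-diffusion limit.

The purpose of this paper is to prove the theorem directly, for one explicit potential. Let $\rho$ be a function such that
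\begin{itemize}
\item[(H)] $\rho\in C^\infty(\bar\Omega)$ takes both signs, $\rho\ne0$ on $\partial\Omega$, and $\nabla\rho\ne0$ on $\{\rho=0\}$.
\end{itemize}
Put $U=\{x\in\Omega:\rho(x)<0\}$ and
\begin{equation}\label{eq:m}
m=f\circ\rho,\qquad
f(t)=\begin{cases}e^{-1/t}\sin(\ln t),&t>0,\\ 0,&t\le0,\end{cases}
\qquad s_n=\exp(e^{n\pi}).
\end{equation}
All derivatives of $f$ tend to zero as $t\to0^+$, so $m\in C^\infty(\bar\Omega)$. Clearly $m=0$ on $U$. Let $\lD$ and $\lN$ be the principal eigenvalues of $-\Delta+c$ in $U$ with, respectively, the Dirichlet and the Neumann condition on $\{\rho=0\}$. In both problems the Neumann condition is kept on $\partial U\cap\partial\Omega$, if this set is not empty; see \eqref{eq:DN}. We prove the following.

\begin{theorem}\label{thm}
Let $m$ and $s_n$ be given by \eqref{eq:m}.
\begin{itemize}
\item[(i)] If $\rho$ satisfies {\rm(H)} and $c\ge\lD$ in $\Omega\setminus U$, then
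\[
\lim_{k\to+\infty}\lambda(s_{2k+1})=\lN<\lD=\lim_{k\to+\infty}\lambda(s_{2k}).
\]
\item[(ii)] For every non-constant $c\in C(\bar\Omega)$ there is a $\rho$ satisfying {\rm(H)} such that
\[
\limsup_{k\to+\infty}\lambda(s_{2k+1})<\liminf_{k\to+\infty}\lambda(s_{2k}).
\]
\end{itemize}
In both cases $\lambda(s)$ has two different finite subsequential limits as $s\to+\infty$.
\end{theorem}

\begin{remark}
Part (i) contains \cite[Theorem 1.1]{BWXZZ}, with the same two limits. The standing hypotheses there are that $\Omega=B_1(0)$, that $U=\{a<|x|<b\}$ with $0<a<b<1$ and $a+b=1$, and that $c$ is radial, positive, and larger than $\lD$ outside $U$. This case corresponds to
\[
\rho(x)=\cos(2\pi|x|)-\cos(2\pi a).
\]
The resulting $m$ is radial and invariant under $|x|\mapsto1-|x|$, as in \cite{BWXZZ}. If $a+b\neq1$, one can take $\rho=(|x|^2-a^2)(|x|^2-b^2)$. The assumption on $c$ in part (ii) cannot be dropped, since $\lambda(s)\equiv c$ when $c$ is constant.
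\end{remark}

\begin{remark}
The idea of making $m$ change sign infinitely often next to a flat region, so that the two boundary conditions of \cite{PZ} alternate, is due to \cite{BXZZ,BWXZZ}. Alternating features on widely separated scales were used earlier for the non-convergence of Gibbs measures at zero temperature \cite{vER,CR}. What we add is the choice \eqref{eq:m} and the inequality in Lemma \ref{lem:key}. The factor $e^{-1/t}$ decays so fast that $s_nm$ is bounded on $\{\rho\le e^{-n\pi}\}$, while the very next oscillation is a high wall for even $n$ and a deep trench for odd $n$. We cut off inside that oscillation, and the remaining ones need no analysis.
\end{remark}

Section \ref{sec:pre} contains the variational formulas and the cut-off inequality. In Section \ref{sec:est} we estimate $\lambda(s_n)$ for even and for odd $n$, and in Section \ref{sec:proof} we deduce Theorem \ref{thm}. Section \ref{sec:app} returns to the population model considered in \cite{BWXZZ}.

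\section{Preliminaries}\label{sec:pre}

In Sections \ref{sec:pre} and \ref{sec:est}, $\rho$ satisfies (H), $m$ is given by \eqref{eq:m}, and $c\in C(\bar\Omega)$ is arbitrary. By (H), the set $\{\rho=0\}$ has measure zero, and $U$ is a smooth bounded open set, possibly disconnected. In particular, every function in $H^1(U)$ extends to a function in $H^1(\Omega)$ \cite[Theorem 9.7]{Br}. We write
\[
c_0=\inf_{\Omega\setminus U}c.
\]

\subsection{Variational characterization of the eigenvalues}

The equation in \eqref{eq:main} can be written as $-\operatorname{div}(e^{2sm}\nabla\varphi)=(\lambda(s)-c)e^{2sm}\varphi$, so Rayleigh's formula reads
\begin{equation}\label{eq:var}
\lambda(s)=\min_{0\ne u\in H^1(\Omega)}
\frac{\int_\Omega e^{2sm}(|\nabla u|^2+cu^2)\dx}{\int_\Omega e^{2sm}u^2\dx}.
\end{equation}
Let $\varphi_s$ be a minimizer with $\int_\Omega e^{2sm}\varphi_s^2\dx=1$. Similarly,
\begin{equation}\label{eq:DN}
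\lD=\min_{0\ne u\in V}\frac{\int_U(|\nabla u|^2+cu^2)\dx}{\int_Uu^2\dx},\qquad
\lN=\min_{0\ne u\in H^1(U)}\frac{\int_U(|\nabla u|^2+cu^2)\dx}{\int_Uu^2\dx},
\end{equation}
where $V=\{u\in H^1(\Omega):u=0\text{ a.e. in }\Omega\setminus U\}$. When $\bar U\subset\Omega$, as for the annulus, $V$ is $H_0^1(U)$ extended by zero \cite[Proposition 9.18]{Br}.

Since $m=0$ on $U$, restricting \eqref{eq:var} to $V$ gives the second of the bounds
\begin{equation}\label{eq:bounds}
\min_{\bar\Omega}c\le\lambda(s)\le\lD;
\end{equation}
the first is immediate. Next, let $\mu\le c_0$. In the identity $\lambda(s)-\mu=\int_\Omega e^{2sm}(|\nabla\varphi_s|^2+(c-\mu)\varphi_s^2)\dx$, the integrand is nonnegative outside $U$. Hence
\begin{equation}\label{eq:drop}
\lambda(s)-\mu\ge\int_U\big(|\nabla\varphi_s|^2+(c-\mu)\varphi_s^2\big)\dx\qquad\text{for all }\mu\le c_0 .
\end{equation}

The following fact is standard.

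\begin{lemma}\label{lem:gap}
We have $\lN<\lD$.
\end{lemma}

\begin{proof}
Clearly $\lN\le\lD$. Suppose that equality holds, and let $v\in V$ be a minimizer for $\lD$. Replacing $v$ by $|v|$, we may assume $v\ge0$. Then $v|_U$ is a minimizer for $\lN$, so
\[
\int_U\big(\nabla v\cdot\nabla\zeta+(c-\lN)v\zeta\big)\dx=0\qquad\text{for all }\zeta\in H^1(\Omega).
\]
As $v$ and $\nabla v$ vanish a.e.\ outside $U$, the function $v$ is a nonnegative weak solution of $-\Delta v+(c-\lN)v=0$ in all of $\Omega$. By Harnack's inequality \cite[Corollary 8.21]{GT}, such a solution is either positive everywhere or identically zero. But $v\not\equiv0$, and $v=0$ on the nonempty open set $\{\rho>0\}$, a contradiction.
\end{proof}

\subsection{The cut-off inequality}

Let $t_n=e^{-n\pi}$, so that $s_n=e^{1/t_n}$. The Lipschitz function
\[
\chi_n=\min\big\{1,\,(3-\rho/t_n)^+\big\}
\]
equals $1$ where $\rho\le2t_n$, in particular on $U$, and equals $0$ where $\rho\ge3t_n$.

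\begin{lemma}\label{lem:key}
There is a constant $K$ such that, for all $n\ge1$ and $u\in H^1(\Omega)$,
\begin{equation}\label{eq:key}
|\nabla(\chi_nu)|^2+(\chi_nu)^2\le K\,e^{2(-1)^ns_nm}\big(|\nabla u|^2+u^2\big)\qquad\text{a.e. in }\Omega.
\end{equation}
\end{lemma}

\begin{proof}
The exponent in \eqref{eq:key} is $g(\rho)$, where $g(t)=0$ for $t\le0$ and
\[
g(t)=2(-1)^ns_nf(t)=2\,e^{1/t_n-1/t}\,\sin\big(\ln(t/t_n)\big)\qquad\text{for }t>0 .
\]
Note that $\pi/6<\ln2<\ln3<\pi/2$. We have $|g|\le2$ on $(-\infty,t_n]$ and $g\ge0$ on $[t_n,3t_n]$. Therefore
\[
\chi_n^2\le e^2e^{g(\rho)}\quad\text{in }\Omega.
\]
On $[2t_n,3t_n]$ the sine is at least $1/2$, so $g\ge e^{1/(2t_n)}\ge1/(2t_n)$ and $e^g\ge g^2/2\ge1/(8t_n^2)$. With $L=\max_{\bar\Omega}|\nabla\rho|$, we have $|\nabla\chi_n|\le L/t_n$ on $\{2t_n<\rho<3t_n\}$ and $\nabla\chi_n=0$ a.e.\ elsewhere. Therefore
\[
|\nabla\chi_n|^2\le8L^2e^{g(\rho)}\quad\text{a.e. in }\Omega.
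\]
By the product rule, the left side of \eqref{eq:key} is at most $2(\chi_n^2+|\nabla\chi_n|^2)(|\nabla u|^2+u^2)$. So we can take $K=2(e^2+8L^2)$.
\end{proof}

\section{Estimates of $\lambda(s_n)$ for even and odd $n$}\label{sec:est}

\subsection{Even $n$}

In this case we apply \eqref{eq:key} to the eigenfunction.

\begin{proposition}[Lower limit]\label{prop:even}
We have $\displaystyle\liminf_{k\to+\infty}\lambda(s_{2k})\ge\min\{\lD,c_0\}$.
\end{proposition}

\begin{proof}
Let $n$ be even and $v_n=\chi_n\varphi_{s_n}$. By \eqref{eq:key}, \eqref{eq:var} and \eqref{eq:bounds},
\[
\|v_n\|_{H^1(\Omega)}^2\le K\int_\Omega e^{2s_nm}\big(|\nabla\varphi_{s_n}|^2+\varphi_{s_n}^2\big)\dx\le K\big(\lD-\min_{\bar\Omega}c+1\big).
\]
Choose a subsequence of even $n$ along which $\lambda(s_n)$ tends to the lower limit. By Rellich's theorem we may assume also that $v_n\to v$ weakly in $H^1(\Omega)$ and strongly in $L^2(\Omega)$. Since $v_n=0$ where $\rho\ge3t_n$, and $t_n\to0$, we have $v\in V$.

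Let $\mu=\min\{\lD,c_0\}$. As $v_n=\varphi_{s_n}$ on $U$, inequality \eqref{eq:drop} and weak lower semicontinuity give, along the subsequence,
\[
\lim\lambda(s_n)-\mu\ge\int_U\big(|\nabla v|^2+(c-\mu)v^2\big)\dx\ge(\lD-\mu)\int_Uv^2\dx\ge0 .
\]
This holds whether or not $v=0$.
\end{proof}

\subsection{Odd $n$}

In this case we apply \eqref{eq:key} to a fixed function.

\begin{proposition}[Upper limit]\label{prop:odd}
We have $\displaystyle\limsup_{k\to+\infty}\lambda(s_{2k+1})\le\lN$.
\end{proposition}

\begin{proof}
Let $\psi\in H^1(\Omega)$ be an extension of a minimizer for $\lN$, with $\int_U\psi^2\dx=1$. Let $n$ be odd and $u_n=\chi_n\psi$. By \eqref{eq:var},
\[
\lambda(s_n)-\lN\le\frac{\int_\Omega e^{2s_nm}\big(|\nabla u_n|^2+(c-\lN)u_n^2\big)\dx}{\int_\Omega e^{2s_nm}u_n^2\dx}.
\]
The set $U$ contributes $0$ to the numerator and $1$ to the denominator, and the set $\{\rho\ge3t_n\}$ contributes nothing. On the remaining set we use \eqref{eq:key}, whose factor $e^{-2s_nm}$ cancels the weight. Thus
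\[
\lambda(s_n)-\lN\le K\big(1+\|c-\lN\|_{L^\infty(\Omega)}\big)\int_{\{0\le\rho<3t_n\}}\big(|\nabla\psi|^2+\psi^2\big)\dx .
\]
The right side tends to zero, because the sets $\{0\le\rho<3t_n\}$ decrease to the null set $\{\rho=0\}$.
\end{proof}

\section{Proof of Theorem \ref{thm}}\label{sec:proof}

(i) By the hypothesis and Lemma \ref{lem:gap}, $c_0\ge\lD>\lN$. We may therefore take $\mu=\lN$ in \eqref{eq:drop}, and the right side is then nonnegative by \eqref{eq:DN}. Together with \eqref{eq:bounds}, this gives
\[
\lN\le\lambda(s)\le\lD\qquad\text{for all }s.
\]
Propositions \ref{prop:even} and \ref{prop:odd} now yield $\lambda(s_{2k})\to\lD$ and $\lambda(s_{2k+1})\to\lN$.

(ii) Let $\bar c$ be the mean of $c$ over $\Omega$. Since $c$ is continuous and not constant, $c>\bar c$ on some closed ball $B=\bar B_\delta(x_0)\subset\Omega$. The function $\rho(x)=\delta^2-|x-x_0|^2$ satisfies (H), with $U=\Omega\setminus B$ and $c_0>\bar c$. The mean of $c$ over $U$ is less than $\bar c$, so the test function $1$ in \eqref{eq:DN} gives $\lN<\bar c<c_0$. By Lemma \ref{lem:gap} and the two propositions,
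\[
\limsup_{k\to+\infty}\lambda(s_{2k+1})\le\lN<\min\{\lD,c_0\}\le\liminf_{k\to+\infty}\lambda(s_{2k}).
\]
Both sequences are bounded by \eqref{eq:bounds}, so they have convergent subsequences, and the limits are different. \qed

\section{An application}\label{sec:app}

In \cite[Section 5]{BWXZZ}, non-convergence is applied to the logistic model
\begin{equation}\label{eq:log}
\begin{cases}
u_t=u_{xx}+2sm_xu_x+u(\sigma(x)-u),&0<x<1,\ t>0,\\
u_x(0,t)=u_x(1,t)=0,&t>0.
\end{cases}
\end{equation}
Linearizing at $u=0$ leads to \eqref{eq:main} with $\Omega=(0,1)$ and $c=-\sigma$. The population persists if $\lambda(s)<0$ and dies out if $\lambda(s)>0$ \cite[Chapter 3]{CC}. The alternation between these two regimes, found in \cite{BWXZZ}, also occurs for the potential \eqref{eq:m}.

\begin{proposition}
Let $0<a<b<1$, and let $\sigma\in C([0,1])$ satisfy
\[
\int_a^b\sigma\dx>0,\qquad\max_{[a,b]}\sigma<\frac{\pi^2}{(b-a)^2},\qquad\sigma<0\ \text{ on }[0,a]\cup[b,1].
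\]
Take $m(x)=f\big((x-a)(x-b)\big)$ in \eqref{eq:log}. Then $\lambda(s_n)<0$ for all large odd $n$, and $\lambda(s_n)>0$ for all large even $n$.
\end{proposition}

\begin{proof}
Here $U=(a,b)$ and $c_0>0$. As in \cite[Lemma 5.1]{BWXZZ}, the constant test function gives $\lN<0$, and Poincar\'e's inequality gives $\lD\ge\pi^2(b-a)^{-2}-\max_{[a,b]}\sigma>0$. Now apply Propositions \ref{prop:even} and \ref{prop:odd}.
\end{proof}

\end{document}
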